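\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Res}{Res}

\title{\bf Hypergeometric summations, WZ seeds and residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the module in which a proper hypergeometric term is
telescoped becomes semisimple once its residues are removed. The theorem
covers single sums with any number of parameters and any argument,
including the singular argument $1$. We use it to settle Au's problem of
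whether every hypergeometric summation gives a Wilf--Zeilberger seed. The
summand itself need not be a seed, but a weighted average of its shifts
is one, unless the closed form is essentially a residue of the summand,
at a pole or at infinity. We show that both exceptions occur. The theorem
also answers a question of van Hoeij on the origin of submodules in
creative telescoping. The proof rests on Mochizuki's theorem on nearby
cycles.
\end{abstract}
\noindent\textbf{Keywords:} WZ method, WZ seeds, creative telescoping,
hypergeometric summation, holonomic modules

\section{Introduction}
The method of Wilf and Zeilberger \cite{wz90} proves an identity
$\sum_k f(n,k)=1$ by showing that $f(n+1,k)-f(n,k)$ telescopes in $k$.
Gessel \cite{gessel} applied it to summations with several parameters and
obtained many new identities. Following Au \cite[Theorem~3.3]{au}, we call
a hypergeometric term $f(a,k)$, with $a=(a_1,\dots,a_r)$, a \emph{WZ seed}
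if there are rational functions $\rho_i(a,k)$ such that
\begin{equation}\label{eq:seed}
(S_i-1)f=\Delta(\rho_i f),\qquad i=1,\dots,r.
\end{equation}
Here $S_i$ is the shift $a_i\mapsto a_i+1$ and $\Delta$ is the forward
difference in $k$. With such seeds Au proved the series of Gourevitch,
Cullen and Zhao for $1/\pi^3$, $1/\pi^4$ and $\zeta(5)$. Further seeds are
constructed in \cite{houmu}.

Au asks in \cite[Problem~3.2]{au} whether a proper hypergeometric term
must be a seed when its sum over $k\ge0$ exists and does not depend on
$a$. Two classical identities show what is at stake. The summand $f$ of
\begin{equation}\label{eq:catalan}
\sum_{k\ge0}\frac12\left(\frac34\right)^a\binom{2k+a}{k}
\left(\frac3{16}\right)^k=1
\end{equation}
is not a seed, but the combination $\frac32f(a,k)-\frac12f(a+1,k)$, which
has the same sum, is one. For
\begin{equation}\label{eq:ps}
\sum_{k=0}^n(-3)^{-n}(-1)^k\binom nk\binom{3k}{n}=1,
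\end{equation}
no combination of this kind is a seed (Proposition~\ref{prop:examples}).

It has long been known that a minimal telescoper can have larger order
than the minimal recurrence of the sum, and \eqref{eq:ps} is a standard
example \cite{pauleschorn}. Paule \cite{paule} lowered the order in many
cases by symmetrizing the summand. Van Hoeij \cite{vanhoeij} explained
this by submodules of the module of summands modulo differences. He found
submodules coming from denominators and from automorphisms, and asked what
other sources there are \cite[Section~7, Question~2]{vanhoeij}. Chen,
Kauers, Koutschan, Li, Wang and Wang \cite{chen} developed the first
source through residues and showed how to compute the second.

We show that the residue at infinity is the only further source. Once all
residues vanish, the module is semisimple (Theorem~\ref{thm:main}), so
each of its submodules comes from an automorphism
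(Corollary~\ref{cor:aut}). It follows that a summation always yields a
seed after averaging, unless its closed form is essentially a residue
(Theorem~\ref{thm:seed}). The sum need not terminate or have natural
boundaries. We do not treat multiple sums or $q$-series.

For the proof we regard the summand, through the Mellin transform
\cite{loesersabbah}, as a section of a holonomic module on a torus.
Summation becomes restriction to a divisor, and we control this
restriction by Mochizuki's solution \cite{mochizuki} of Kashiwara's
conjecture \cite{kashiwara98}.

\section{A semisimple module of summands}\label{sec:module}

Let $K=\C(a)$ and $\cR=K\langle S_1^{\pm1},\dots,S_r^{\pm1}\rangle$. A
\emph{proper term} is a nonzero product
\[
f(a,k)=P(a,k)\,x_1^{a_1}\cdots x_r^{a_r}x_0^k\prod_i\Gamma(L_i(a,k))^{\pm1},
\]
where $P\in K[k]$, $x_i\in\C^\times$, and the $L_i$ are affine functions
with integer linear parts and complex constant terms. The modules below
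depend only on the shift quotients of $f$, so we ignore
$\Z^{r+1}$-periodic factors in defining them. By the reflection and
multiplication formulas we may then write $f=Rt$, where $R\in K(k)$ and
\begin{equation}\label{eq:t}
t=C(a)\,z^k\,\frac{\prod_{i=1}^p\Gamma(k+\alpha_i)}
{\prod_{j=1}^q\Gamma(k+\beta_j)},
\qquad \alpha_i-\beta_j\notin\Z .
\end{equation}
The $\alpha_i$, the $\beta_j$ and the poles of $R$ are affine functions of
$a$ with rational linear parts. The condition in \eqref{eq:t} says that no
$\alpha_i-\beta_j$ is a constant integer. It is achieved by moving any
offending quotient into $R$. Put
\[
\Omega=K(k)\,t,\qquad M=\Omega/\Delta\Omega,
\]
and write $\bar g$ for the class of $g\in\Omega$ in the $\cR$-module $M$.
A nonzero $g$ is a seed exactly when every $S_i$ fixes $\bar g$.

We need two kinds of residue. Let $m(\gamma)$ be the number of $i$ with
$\alpha_i-\gamma\in\Z$. We call $k=-\gamma$ an \emph{extra pole} of
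$g\in\Omega$ if $g$ has a pole of order greater than $m(\gamma)$ there.
Let $E\subset\Omega$ be the $K[k]$-module of terms without extra poles.
For large $n$, the number $m(\gamma)$ is the order of the pole at
$k=-\gamma-n$ of any given nonzero element of $\Omega$. Hence $E$ depends
only on $\Omega$ and is stable under all shifts. Let $N$ be the image of
$E$ in $M$. By Lemma~\ref{lem:span}, $N$ is also the image of $K[k]t$, so
for $r=1$ it is the submodule $N$ of \cite{vanhoeij,chen}.

Next, put $s=\sum_j\beta_j-\sum_i\alpha_i$. We call $t$ \emph{singular} if
$p=q$ and $z=1$, and \emph{balanced} if in addition $s$ is a constant
integer. In the balanced case, Stirling's formula gives each $g\in\Omega$
an expansion
\[
g\sim C(a)\sum_{j\le j_0}c_jk^j\qquad(k\to+\infty),\qquad c_j\in K,
\]
and we set $\Res g=C(a)c_{-1}$. In all other cases we set $\Res g=0$.
The expansion of $\Delta k^j$ has no term in $1/k$, so $\Res$ is an
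$\cR$-linear map on $M$. Define
\[
N^0=\{x\in N:\Res x=0\}.
\]
It equals $N$ unless $t$ is balanced, and it has codimension at most one
in $N$.

\begin{theorem}\label{thm:main}
For every proper term, $N^0$ is a finite direct sum of simple
$\cR$-modules.
\end{theorem}

The proof occupies Section~\ref{sec:proof}. The module $N$ itself need
not be semisimple, as \eqref{eq:ps} will show.

\begin{corollary}\label{cor:aut}
Every submodule of $N^0$ is the fixed space of an automorphism $\phi$ of
$N^0$ with $\phi^2=1$. If $r=1$ and $\bar f\in N^0$, then the minimal
telescoper of $f$ is a least common left multiple of irreducible
operators.
\end{corollary}

\begin{proof}
Let $\phi$ be $1$ on the submodule and $-1$ on a complement. The minimal
telescoper generates the annihilator of $\bar f$. Write $\bar f$ as a sum
of nonzero components in simple direct summands. Its annihilator is the
intersection of their annihilators, which are maximal left ideals.
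\end{proof}

In particular, the computation of endomorphisms in
\cite[Section~3.2]{chen}, applied to $N^0$, detects every case of
reducibility, whether or not the summand has a visible symmetry.

\section{WZ seeds from summations}\label{sec:seeds}

An \emph{average} of $f$ is a finite sum
\begin{equation}\label{eq:average}
g(a,k)=\sum_{\nu\in\Z^r}c_\nu(a)f(a+\nu,k),\qquad
c_\nu\in K,\qquad\sum_\nu c_\nu=1.
\end{equation}
Equivalently, $g=Lf$ with $L\in\cR$ and $L1=1$. An average is a rational
multiple of $f$. If $\sum_kf=1$ at the points $a+\nu$ and the $c_\nu$ are
finite at $a$, then $\sum_kg(a,k)=1$.

The \emph{local terms} of $f$ are its leading Laurent coefficients at its
extra poles, together with $\Res f$ if this is nonzero. They are functions
of $a$. We call such a function \emph{trivial} if it is a rational
function times a function periodic under $h\Z^r$, for some $h\ge1$. When
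$f$ is a summand divided by its closed form, a trivial local term means
that the closed form equals a residue or leading Laurent coefficient of
the summand, up to rational and periodic factors.

\begin{theorem}\label{thm:seed}
Let $\sum_{k\ge0}f(a,k)=1$ be a summation, terminating or not, of a proper
term. If no local term of $f$ is trivial, then some average of $f$ is a WZ
seed.
\end{theorem}

The hypothesis holds, for instance, if $f$ has no extra pole and $t$ is
not balanced. It also holds if $f$ has no extra pole and the series
converges for generic $a$, since convergence forces $\Res f=0$.

We first describe the effect of the extra poles. For $r=1$, compare
\cite[Section~3]{vanhoeij} and \cite[Section~3.1]{chen}.

\begin{lemma}\label{lem:poles}
Suppose that the $\alpha_i$, the $\beta_j$ and the poles of $R$ have
integer linear parts. Then $(\cR\bar f+N)/N$ has finite length, and each
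of its composition factors is isomorphic to $Ku$, where $u$ is the local
term at an extra pole of $f$.
\end{lemma}

\begin{proof}
Let $\epsilon\ge0$ be an integer-valued function on classes modulo $\Z$,
supported on the classes of those $\gamma$ for which $-\gamma$ is an extra
pole of $f$. Let $E_\epsilon$ consist of the $g\in\Omega$ whose pole at
each $k=-\gamma$ has order at most $m(\gamma)+\epsilon(\gamma)$. This is a
$K[k]$-module stable under all shifts. We have $E_0=E$, and
$f\in E_\epsilon$ for some $\epsilon$.

Let $\epsilon'$ be obtained by lowering $\epsilon$ by one on the class of
$\gamma$, where $-\gamma$ is an extra pole with local term $u$. For
$g\in E_\epsilon$, let $\lambda(g)$ be the sum over $n\in\Z$ of the
coefficients of $(k+\gamma-n)^{-m(\gamma)-\epsilon(\gamma)}$ in the
expansions of $g$ at $k=n-\gamma$. Only finitely many of these are
nonzero, and they lie in $Ku$. The map $\lambda$ is $\cR$-linear and
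vanishes on $E_{\epsilon'}+\Delta E_\epsilon$.

Conversely, let $\lambda(g)=0$ and $g\notin E_{\epsilon'}$. Let
$P_n\in K[k]$ be the Lagrange interpolation polynomials for the points
$n-\gamma$ with nonzero coefficient, so that $\sum_nP_n=1$. Then $g$ is
congruent to $\sum_n(P_ng)(k+n)$ modulo $\Delta E_\epsilon$. Within the
class in question, this sum can have a pole of the top order only at
$k=-\gamma$, and its coefficient there is $\lambda(g)=0$. So it lies in
$E_{\epsilon'}$. Hence $\lambda$ embeds
$E_\epsilon/(E_{\epsilon'}+\Delta E_\epsilon)$ in $Ku$, and the lemma
follows by induction on $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seed}]
Assume first that the linear parts are integers, as in
Lemma~\ref{lem:poles}. If some $L\in\cR$ satisfies $L\bar f=0$ and
$L1\ne0$, then $(L1)^{-1}Lf$ is an average whose class is zero, and it is
a seed. Otherwise, $L\bar f\mapsto L1$ is a well-defined surjection
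$\pi\colon X\to K$ of $\cR$-modules, where $X=\cR\bar f$.

Put $X_0=X\cap N^0$. The quotient $X/X_0$ embeds in
$(X+N)/N\oplus K\Res f$. By Lemma~\ref{lem:poles} and the hypothesis, it
has no composition factor isomorphic to $K$. Thus $\pi$ does not vanish on
$X_0$. By Theorem~\ref{thm:main}, the module $X_0$ is semisimple, so
$\pi|_{X_0}$ has a section. The image of $1$ under this section is an
element $L\bar f$ that is fixed by every $S_i$ and satisfies $L1=1$. Hence
$Lf$ is a seed.

In general, choose $h\ge1$ so that the linear parts become integers after
the substitution $a\mapsto ha$. The argument above gives an average $g$
whose class is fixed by every $S_i^h$. Then
$h^{-r}\sum_{0\le\nu_i<h}g(a+\nu,k)$ is an average of $f$ whose class is
fixed by every $S_i$.
\end{proof}

The identity $\sum_kf=1$ serves here only to ensure that the seed has sum
$1$. The theorem produces a seed from a known summation, and does not by
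itself prove that summation.

We now show that neither the averaging nor either kind of exception can be
dropped. Besides \eqref{eq:catalan} and \eqref{eq:ps}, we use Minton's sum
\cite{minton}
\begin{equation}\label{eq:minton}
\frac{(b)_{n+1}}{n!\,(c-b)_m}\sum_{k=0}^n(-1)^k\binom nk
\frac{(k+c)_m}{k+b}=1,\qquad 0\le m\le n,
\end{equation}
with parameters $n,m,b,c$, where $(x)_m=\Gamma(x+m)/\Gamma(x)$.

\begin{proposition}\label{prop:examples}
\leavevmode
\begin{enumerate}
\item[(i)] The summand of \eqref{eq:catalan} has no local terms and is not
a seed.
\item[(ii)] The summand of \eqref{eq:ps} has no extra pole, and none of
its averages is a seed. Its module $N$ is not semisimple.
\item[(iii)] The summand of \eqref{eq:minton} is not balanced, and none of
its averages is a seed.
\end{enumerate}
\end{proposition}

The proof uses Gosper's argument \cite{gosper}, in the following form.

\begin{quote}
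(G) Let $U,V$ be nonzero polynomials such that no root of $U$ differs from
a root of $V$ by an integer. If $X$ is rational and
$U(x)X(x+1)-V(x)X(x)$ is a polynomial, then $X$ is a polynomial.
\end{quote}
Indeed, the leftmost and rightmost poles of $X$ in a class modulo $\Z$
would give roots of $U$ and of $V$ in that class. With
$A(k)=z\prod_i(k+\alpha_i)$ and $B(k)=\prod_j(k+\beta_j-1)$, we have
\begin{equation}\label{eq:gosper}
\Delta(XBt)=\bigl(A(k)X(k+1)-B(k)X(k)\bigr)t .
\end{equation}
By (G), a polynomial multiple of $t$ lies in $\Delta\Omega$ only if it has
this form with $X\in K[k]$.

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
(i) The term $t=f/(k+a+1)$ has the form \eqref{eq:t}, with $p=q=2$ and
$z=3/4$, so $f$ has no local terms. We have
$(S_a-1)f=\frac14(2k-a-1)t$. For a nonzero polynomial $X$, the polynomial
in \eqref{eq:gosper} has degree at least $2$. So $f$ is not a seed. On the
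other hand, Pascal's rule shows that $g=\frac12(3-S_a)f$ satisfies
\[
(S_a-1)g=-\tfrac12\Delta f(a+2,k-1).
\]

(ii) The term $t=f/((k-n-1)(k-n-2))$ has the form \eqref{eq:t}, with
\[
27A=3(k-n-2)(3k+1)(3k+2),\qquad 27B=(3k-n)(3k-n-1)(3k-n-2).
\]
It is balanced, with $s=3$, and $\bar f\in N$. A polynomial $X$ of degree
$d\ge1$ gives a polynomial of degree $d+2$ in \eqref{eq:gosper}, while
\begin{equation}\label{eq:AB}
27(A-B)=-(n+2)(n+3)(9k-n+2).
\end{equation}
Put $v=(S_n-1)f$. Direct computation gives
\begin{gather*}
v=\tfrac13(2n+3)(k-n-2)\,t,\qquad S_nv=\tfrac19(2n+5)(3k-n)\,t,\\
2(2n+3)S_nv-(n+1)v=\tfrac19(2n+3)(n+3)(9k-n+2)\,t.
\end{gather*}
Comparing with \eqref{eq:AB}, we see that $\bar v\ne0$ and
$2(2n+3)S_n\bar v=(n+1)\bar v$. Every average of $f$ therefore has class
$\bar f+\rho\bar v$ with $\rho\in\C(n)$. This class is fixed exactly when
\[
(n+1)\rho(n+1)-2(2n+3)\rho(n)=-2(2n+3).
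\]
By (G), $\rho$ must be a polynomial, and by degrees it must be constant.
But $3n+5$ is not proportional to $2n+3$, so there is no solution.
Finally, $\Res f\ne0=\Res v$, so $K\bar f\oplus K\bar v\subset N$ is an
extension of $K$ by $K\bar v$. We have just shown that it does not split.

(iii) Write $f=wt/(k+b)$, where $t=(-1)^k\binom nk(k+c)_m$ and $w$ is the
factor in front of the sum. Here $A=(k-n)(k+c+m)$, $B=k(k+c-1)$, and
$s=n-m+1$ is not constant. By \eqref{eq:gosper}, the image of $K[k]t$ in
$M$ is one-dimensional, so $\bar t$ is a basis of $N$. In the
normalization \eqref{eq:t}, the only extra pole of $f$ is the simple pole
$k=-b$, with residue
\[
\frac{\sin\pi b\,\sin\pi n}{\pi\sin\pi(b+n)} .
\]
This is $\Z^4$-periodic. By the proof of Lemma~\ref{lem:poles}, every
average of $f$ thus has class $\bar f+\rho w\bar t$ with $\rho\in K$. Put
\[
U=(b+n+1)(b+1-c-m),\qquad V=b(b+1-c).
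\]
Then $S_bw=(U/V)w$, and
\[
\Delta\Bigl(\frac{Bt}{k+b}\Bigr)
=\Bigl(m-n+\frac U{k+b+1}-\frac V{k+b}\Bigr)t .
\]
Hence $S_b$ fixes $\bar f+\rho w\bar t$ exactly when
$U\rho(b+1)-V\rho(b)=m-n$. By (G), over the field $\C(n,m,c)$, a solution
$\rho$ is a polynomial in $b$, of some degree $d\ge0$. Since
$d+n-m+1\ne0$ in that field, the left side has degree $d+1$ in $b$. So
there is no solution.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It suffices to prove that $N^0$ is semisimple over the subring generated
by $K$ and the $S_i^{\pm h}$, for some $h\ge1$. Indeed, if $\varpi$ is a
projector onto an $\cR$-submodule and is linear over this subring, then
$h^{-r}\sum_{0\le\nu_i<h}S^\nu\varpi S^{-\nu}$ is an $\cR$-linear
projector onto it. Replacing $a$ by $ha$, we may therefore assume that the
$\alpha_i$ and $\beta_j$ have integer linear parts and that $t$ is a
proper term.

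Let $y$ denote the shift $k\mapsto k+1$, so that $\Delta=y-1$. With $A$
and $B$ as in \eqref{eq:gosper},
\begin{equation}\label{eq:ode}
y(Bt)=At .
\end{equation}
Our first lemma is the classical irreducibility of hypergeometric
equations \cite[Chapter~3]{katz}, over the field $K$.

\begin{lemma}\label{lem:simple}
The module $E$ is simple over $K[k]\langle y^{\pm1}\rangle$.
\end{lemma}

\begin{proof}
Let $t_n$ be obtained from $t$ by replacing each $\alpha_i$ by
$\alpha_i-n$ and each $\beta_j$ by $\beta_j+n$. Then $t_n\in E$, and
$t/t_n$ is a polynomial for $n\ge0$. At any fixed point $k=-\gamma$, the
term $t_n$ has order exactly $-m(\gamma)$ once $n$ is large. Applying this
at the finitely many poles of $g/t$, for $g\in E$, we get
$E=\bigcup_nK[k]t_n$.

Let $E'\subset E$ be a nonzero submodule. The polynomials $P$ with
$Pt\in E'$ form a nonzero ideal $(Q)$ of $K[k]$. Applying $y^{\pm1}$ to
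$Qt$ and using \eqref{eq:ode}, we find that
\[
Q(k)\mid A(k)Q(k+1),\qquad Q(k)\mid B(k)Q(k-1).
\]
If $Q$ had roots in some class modulo $\Z$, the rightmost would be a root
of $A$ and the leftmost a root of $B$. This contradicts \eqref{eq:t}, so
$t\in E'$. The same argument applies to every $t_n$, and hence $E'=E$.
\end{proof}

Put $\ell=\max(p,q)$ and $e_d=k^dt$. If $t$ is singular, put
$\mu=\ell-s$. Changing $\beta_1$ by an integer does not change $\Omega$ or
$E$, so we may assume that
\begin{equation}\label{eq:mu}
-1<\operatorname{Re}\mu\le0\quad\text{whenever $\mu$ is constant.}
\end{equation}
For $\ell=0$ this is automatic. In particular, $\mu=0$ if $t$ is balanced.

\begin{lemma}\label{lem:span}
The module $N$ is the image of $K[k]t$ in $M$. The module $N^0$ is spanned
over $K$ by $\bar e_0,\dots,\bar e_{\ell-1}$ if $t$ is not singular, and
by $\bar e_0,\dots,\bar e_{\ell-2}$ if $t$ is singular.
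\end{lemma}

\begin{proof}
By Lemma~\ref{lem:simple}, $E=\sum_{n\in\Z}y^nK[k]t$. Since $y$ acts
trivially on $M$, this gives the first claim. Now take $X=k^d$ in
\eqref{eq:gosper}. If $t$ is not singular, the resulting polynomial has
degree exactly $d+\ell$, so every $e_j$ with $j\ge\ell$ reduces to lower
ones.

If $t$ is singular, the polynomial has degree at most $d+\ell-1$, and the
coefficient of $k^{d+\ell-1}$ is $d+\mu$. When $t$ is not balanced, this
never vanishes, and every $e_j$ with $j\ge\ell-1$ reduces. When $t$ is
balanced, it vanishes only for $d=0$, so
$\bar e_0,\dots,\bar e_{\ell-1}$ span $N$. In that case
$t\sim C(a)k^{-\ell}$, and $e_{\ell-1}$ is the only one of these elements
with nonzero residue.
\end{proof}

We now pass to differential operators. Let
\[
\cD'=\C[a]\langle S_1^{\pm1},\dots,S_r^{\pm1}\rangle,\qquad
\cD=\cD'[k]\langle y^{\pm1}\rangle .
\]
Regard $S_1,\dots,S_r,y$ as coordinates on $(\C^\times)^{r+1}$, and put
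$a_i=-S_i\,\partial/\partial S_i$ and $k=-y\,\partial/\partial y$. This
identifies $\cD$ with the ring of algebraic differential operators on the
torus, and $\cD'$ with the corresponding ring for the divisor $\tau=0$,
where $\tau=y-1=\Delta$.

\begin{lemma}\label{lem:holonomic}
There is a simple holonomic $\cD$-module $\cH\subset E$ such that
$K\otimes_{\C[a]}\cH=E$.
\end{lemma}

\begin{proof}
The quotients by $t$ of all shifts of $t$ of length at most $n$ have a
common denominator of degree $O(n)$, and numerators of degree $O(n)$ over
it. So the words of length at most $n$ in the generators of $\cD$, applied
to $t$, span a space of dimension $O(n^{r+1})$ over $\C$. By Bernstein's
criterion, $\cD t$ is holonomic; compare \cite{wz92}. It thus has finite
length and contains a simple submodule $\cH$. Then
$K\otimes_{\C[a]}\cH=K\cH$ is a nonzero
$K[k]\langle y^{\pm1}\rangle$-submodule of $E$, and Lemma~\ref{lem:simple}
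applies.
\end{proof}

We recall two results about such a module $\cH$. First, it has a
Kashiwara--Malgrange filtration along $\tau=0$ \cite{kashiwara83}. This is
an exhaustive decreasing filtration $(V^j\cH)_{j\in\Z}$ by
$\cD'[y^{\pm1}]$-submodules such that
\begin{equation}\label{eq:V}
\tau V^j\subset V^{j+1},\qquad \partial_\tau V^j\subset V^{j-1},\qquad
\tau V^0=V^1 .
\end{equation}
On $\gr^j=V^j/V^{j+1}$, the operator $\tau\partial_\tau$ is annihilated by
a nonzero polynomial over $\C$ whose roots have real parts in $[j,j+1)$.

Second, let $\Psi\subset\gr^0\cH$ be the generalized kernel of
$\tau\partial_\tau$, which is the $\cD'$-module of unipotent nearby
cycles. The nilpotent endomorphism $\tau\partial_\tau$ gives $\Psi$ an
increasing monodromy filtration $W$, centred at $0$. As for any nilpotent
endomorphism,
\begin{equation}\label{eq:W}
\ker(\tau\partial_\tau)\subset W_0,\qquad
W_{-1}\subset\tau\partial_\tau\Psi .
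\end{equation}
Mochizuki proved that, for a semisimple algebraic holonomic module on a
smooth complex variety, the graded pieces of the monodromy filtration on
its nearby cycles are semisimple
\cite[Theorems~19.4.1 and~19.4.2]{mochizuki}. Regular singularities are
not assumed. In particular, $W_0/W_{-1}$ is a semisimple $\cD'$-module.

Put $V^jE=K\cdot V^j\cH$ and $\theta=\tau k=-y\tau\partial_\tau$.
Localization is exact, so $\gr^jE=K\otimes_{\C[a]}\gr^j\cH$. On $\gr^jE$,
the shift $y$ acts as the identity and $\theta$ acts as
$-\tau\partial_\tau$.

\begin{lemma}\label{lem:nearby}
The image in $M$ of $Z=\{g\in V^0E:\theta g\in V^1E\}$ is contained in a
semisimple $\cR$-submodule.
\end{lemma}

\begin{proof}
By \eqref{eq:V}, $V^1E\subset\Delta E$, so we have an $\cR$-linear map
$\gr^0E\to M$. It vanishes on the image of $\tau\partial_\tau$, again
because $\tau=\Delta$. By \eqref{eq:W}, it induces a map
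$K\otimes(W_0/W_{-1})\to M$ whose image contains the image of $Z$. The
localization of a simple $\cD'$-module is either zero or a simple
$\cR$-module. So $K\otimes(W_0/W_{-1})$ is semisimple, and so is its
image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:nearby}, it is enough to show that $Z$ contains the
elements $e_d$ listed in Lemma~\ref{lem:span}. We may assume $\ell\ge1$.
Write $A=\sum_dA_dk^d$ and $B=\sum_dB_dk^d$. Then \eqref{eq:ode} reads
\begin{equation}\label{eq:relation}
(B_\ell y-A_\ell)e_\ell=\sum_{d<\ell}(A_d-B_dy)e_d .
\end{equation}

Suppose that $e_0,\dots,e_{\ell-1}\in V^jE$, and write $[e_d]$ for their
classes in $\gr^jE$. Since $\theta e_d=\tau e_{d+1}$, we have
\begin{equation}\label{eq:low}
\theta[e_d]=0\qquad(d\le\ell-2).
\end{equation}
If $t$ is not singular, then $B_\ell\ne A_\ell$. Multiplying
\eqref{eq:relation} by $\tau$ shows that
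$(B_\ell y-A_\ell)\theta e_{\ell-1}\in V^{j+1}E$, and hence
\begin{equation}\label{eq:regular}
\theta[e_{\ell-1}]=0 .
\end{equation}
If $t$ is singular, the left side of \eqref{eq:relation} is
$\tau e_\ell=\theta e_{\ell-1}$, and $A_{\ell-1}-B_{\ell-1}=\mu$. Hence
\begin{equation}\label{eq:singular}
(\theta-\mu)[e_{\ell-1}]=\sum_{d\le\ell-2}(A_d-B_d)[e_d].
\end{equation}

Now let $j<0$. On $\gr^jE$, the operator $\theta$ is annihilated by a
polynomial over $\C$ whose roots have positive real parts. Therefore
$\theta$ is invertible. In the singular case $\theta-\mu$ is invertible as
well, because by \eqref{eq:mu} either $\mu$ is not constant or
$\operatorname{Re}\mu\le0$. So \eqref{eq:low}--\eqref{eq:singular} force
all $[e_d]$ to vanish, that is, $e_0,\dots,e_{\ell-1}\in V^{j+1}E$.

The filtration is exhaustive, so induction gives
$e_0,\dots,e_{\ell-1}\in V^0E$. For $j=0$, relations \eqref{eq:low} and
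\eqref{eq:regular} say that $Z$ contains $e_0,\dots,e_{\ell-2}$, and also
$e_{\ell-1}$ when $t$ is not singular. Thus $N^0$ is a finite-dimensional
submodule of a semisimple module, and the theorem follows.
\end{proof}

\section*{Use of AI tools}
This note was written by an AI language model. The identities in
Section~\ref{sec:seeds} were worked out directly and have not been checked
with a computer algebra system.

\end{document}
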